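\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\LD}{\mathrm{LD}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\begin{document}
\title{Fluctuation Analysis Without a Proliferation Model: How Many Cultures Does It Take?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine how accurately a Luria-Delbr\"uck experiment can measure the rate of a neutral mutation when the manner of cell proliferation is unknown. Let there be $n$ cultures, with an expected number $m$ of mutations each. It is known that for large $m$ the data readily yield a product $\kappa m$, where $\kappa$ depends on the proliferation model. We show that for $\sqrt m\ll\log n\ll m$ the smallest attainable relative error for $m$ itself is
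\[
\exp\Big(-(1+o(1))\,\frac{(\log n)^2}{2\pi^2\kappa m}\Big)\,.
\]
It is attained by an explicit estimator which uses nothing but the counts. Thus the factor $\kappa$ can be removed as soon as $\log n\gg\sqrt m$, long before any culture is free of mutants. It cannot be removed if $\log n=O(\sqrt m)$, even when all cells divide in two and the pedigree is arbitrarily close to that of Lea and Coulson. If, in addition, life-times are known to be independent and identically distributed, we show that no polynomial number of cultures is enough.
\end{abstract}

\section{Introduction}
In a fluctuation experiment \cite{ld} one grows $n$ cultures from small inocula, counts the mutants in each, and tries to infer the expected number $m$ of mutations per culture. Divided by the number of cells born, this is the mutation rate. What one counts, however, is mutants and not mutations, and to get from one to the other it seems necessary to know how a clone grows. The standard answer, due to Lea and Coulson \cite{lc}, assumes independent exponential life-times. Real life-times are neither exponential nor independent \cite{ly,y}, and one would like to dispense with the assumption altogether.

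Angerer \cite{a} came close to this. For neutral mutations in Bellman-Harris populations, he found that the number of mutants is approximately $1$-stable when $m$ is large, and that its scale is $\kappa m$, with a constant $\kappa$ (his $n_1^\bullet$) determined by the life-time and offspring distributions. The product $\kappa m$ can therefore be estimated without a model. As for the unwanted factor, he argued on intuitive grounds that it is a defect of the experiment and not of his method. A corresponding factor occurs in the work of Oprea and Kepler \cite{ok}, and in Ycart's simulations \cite{y} a wrong life-time distribution causes a bias which is small for small $m$ but not for large $m$.

On the other hand, a culture is free of mutants with probability $e^{-m}$ however the cells proliferate, as long as they do not die. So $m$ is determined by the distribution of the counts, and the $p_0$-method of Luria and Delbr\"uck will find it, given more than $e^m$ cultures. The real question is thus a quantitative one: how many cultures does it take to get rid of $\kappa$? We shall see that the threshold is $\log n\asymp\sqrt m$, and we shall find the best possible accuracy beyond it, including the constant in the exponent.

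To a statistician this is a problem of \lq decompounding'. For fixed intensity $m$ it is well understood \cite{bg,c}. For growing intensity and jumps with a density, Duval \cite{d} showed that consistent estimation of the jump law fails when the intensity is a power of the sample size, and Duval and Kappus \cite{dk} treat intensities up to a multiple of $\log n$. Our jumps are integers, which is why we can go on to intensities of nearly $(\log n)^2$. They must also come from a pedigree of dividing cells, which is a serious constraint when it comes to lower bounds. Two of our tools are borrowed. Empirical generating functions were applied to fluctuation experiments by Hamon and Ycart \cite{hy}. The recovery of an analytic function from its values near one boundary point goes back to Carleman, Goluzin and Krylov (see \cite{ai}), and has been used for upper and lower bounds on sample size in the problem of population recovery \cite{dos,psw}.

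\section{The Luria-Delbr\"uck Distribution}
Let $\nu=(\nu_k)_{k\geq1}$ be a probability distribution, the {\it clone size law}, with probability generating function (PGF) $g$. The Luria-Delbr\"uck distribution $\LD(m,\nu)$ has the PGF
\begin{equation}\label{basic}
P(s)=\sum_{r\ge0}p_rs^r=\exp\big(m(g(s)-1)\big)\,,
\end{equation}
and our data are independent counts $R_1,\dots,R_n$ with this distribution.

Equation \eqref{basic} does not depend on any branching property. A {\it pedigree} is a binary tree, possibly random, whose $N$ leaves are the living cells. The {\it size} of a cell is the number of leaves in its subtree. Suppose that each cell but the root is born with a new, heritable mutation with probability $\rho$, independently of the other cells and of the tree; this is what neutrality means here. Let $N\to\infty$ and $2N\rho\to m$, and suppose that the fraction of cells of size $k$ tends in probability to $\nu_k$ (so that $\nu$ is the size of a fringe tree in the sense of Aldous \cite{al}). The number of mutations is then asymptotically Poisson, they hit uniformly chosen cells, and the chance that one of these descends from another tends to zero. Hence the number of mutants converges in distribution to $\LD(m,\nu)$. As in \cite{a}, we take this limit first.

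We call $\nu$ {\it binary} if there are {\it splitting frequencies} $q(i,j)=q(j,i)\geq0$ such that
\begin{equation}\label{bal}
\nu_k=\sum_{i+j=k}q(i,j)\quad(k\geq2)\,,\qquad \nu_k=2\sum_{j\geq1}q(k,j)\quad(k\geq1)\,.
\end{equation}
One should think of $q(i,j)$ as the frequency of cells whose daughters have sizes $i$ and $j$. Summing over $k$ gives $\nu_1=1/2$. We check in the appendix that every binary law does come from a sequence of pedigrees. The Lea-Coulson model has $\nu_k=1/(k(k+1))$, and $q(i,j)=1/(l^3-l)$ with $l=i+j$.

We call $\nu$ {\it regular} if
\begin{equation}\label{reg}
k\sum_{j\geq k}\nu_j\to\kappa\in(0,\infty)\qquad(k\to\infty)\,,
\end{equation}
and we write $M:=\kappa m$ throughout. A family of laws is {\it uniformly regular} if the convergence is uniform and $\kappa$ stays away from $0$ and $\infty$. For a Bellman-Harris process $Z_t$ without deaths, with Malthusian parameter $\beta$, one has \cite{a,y}
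\begin{equation}\label{bh}
g(s)=\beta\int_0^\infty e^{-\beta t}F_t(s)\,dt\,,\qquad F_t(s):=\ex s^{Z_t}\,.
\end{equation}
If life-times are non-lattice and the offspring variance is finite, then $e^{-\beta t}Z_t$ converges in mean square to some $W$ with $\ex W>0$ \cite[Chapter VI]{h}. The substitution $v=ke^{-\beta t}$ turns the left side of \eqref{reg} into $\int_0^k\pr(e^{-\beta t}Z_t\geq v)\,dv$, and the integrand is at most $\min(1,C/v^2)$. So $\nu$ is regular, and $\kappa=\ex W=\lim e^{-\beta t}\ex Z_t$ is Angerer's factor.

We write $a\ll b$ for $a/b\to0$. Here are our results.

\begin{theorem}\label{upper}
For each $\eta\in(0,1)$ there is an estimator $\hat m$, given by \eqref{est} below and depending only on $\eta$ and the counts, with the following property. Let $m\to\infty$ and $\log m\ll\log n\ll m$, and let $\nu$ be regular, or vary within a uniformly regular family. Then with probability tending to one,
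\[
\Big|\frac{\hat m}{m}-1\Big|\leq3\exp\Big(-(1-\eta)\,\frac{(\log n)^2}{2\pi^2\kappa m}\Big)\,.
\]
\end{theorem}

\begin{theorem}\label{lower}
Let $\nu$ be the Lea-Coulson law or, more generally, a regular binary law with $q(i,j)\geq c_0(i+j)^{-3}$ and $\nu_k\leq C_0k^{-2}$ for some positive $c_0,C_0$. For each $\eta\in(0,1)$ there is $c_\eta>0$ with the following property. If $m\to\infty$ and $\log n\ll m$, then for all large $m$ there are a binary law $\tilde\nu$ and a number $\tilde m$ such that
\[
\frac{\tilde m}{m}-1\geq c_\eta\exp\Big(-(1+\eta)\,\frac{(\log n)^2}{2\pi^2\kappa m}\Big)\,,
\]
while the total variation distance between $\LD(m,\nu)^{\otimes n}$ and $\LD(\tilde m,\tilde\nu)^{\otimes n}$ tends to zero. The laws $\tilde\nu$ form a uniformly regular family, $\tilde\kappa\tilde m=\kappa m$, and $|\tilde q(i,j)/q(i,j)-1|\leq\eta$ for all $i,j$.
\end{theorem}

Any estimator must miss by at least $(\tilde m-m)/2$, with probability $1/2-o(1)$, under one of these two hypotheses, and Theorem \ref{upper} applies to both. So the exponent is exact, and model-free estimation is consistent for $\log n\gg\sqrt m$ but not for $\log n=O(\sqrt m)$.

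The pedigrees behind $\tilde\nu$ need not have independent life-times, and one might hope that a small number of cultures will do if independence is assumed. This is not so.

\begin{theorem}\label{iid}
For every $A>0$ there are two life-time densities, as close to $e^{-t}$ in $L^1$ as we please, such that the clone size laws $\nu^0,\nu^1$ of the corresponding Bellman-Harris processes with binary fission have $\kappa_0\neq\kappa_1$, and yet the total variation distance between $\LD(M/\kappa_0,\nu^0)$ and $\LD(M/\kappa_1,\nu^1)$ is $O(M^{-A})$ as $M\to\infty$.
\end{theorem}

With $n\ll M^A$ cultures, therefore, no test can tell these two mutation rates apart, although their ratio is a constant different from 1.

The square root in Theorems \ref{upper} and \ref{lower} is easy to explain. The data reveal $P(s)$, up to a relative error which is a negative power of $n$, only within a distance of order $\log n/m$ from $s=1$. We want $m=-\log P(0)$. Analytic continuation raises the error to a power equal to the harmonic measure of the known region, which is again of order $\log n/m$, and this gives an exponent of order $(\log n)^2/m$.

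\section{Estimation Without a Model}\label{sup}
We need two lemmas. The first describes the noise in the empirical PGF. For $|s|\leq1$ and $\re z\geq0$ put
\[
\Psi(s):=\sum_k\nu_k|1-s^k|^2\,,\qquad \psi(z):=\re z\,\log(2\,\re z)-\re(z\log z)\,,
\]
and let $z(s):=2(1-s)/(1+s)$, which maps the unit disc onto the right half-plane. It is immediate from \eqref{basic} that
\begin{equation}\label{noise}
\ex|s^{R}|^2=P(|s|^2)=|P(s)|^2e^{m\Psi(s)}\,.
\end{equation}

\begin{lemma}\label{lpsi}
The function $\psi$ is continuous, homogeneous of degree one and positive away from the origin, and $\psi(i\theta)=\pi|\theta|/2$. Uniformly over a uniformly regular family, as $s\to1$ in the closed unit disc,
\[
\Psi(s)=2\kappa\,\psi\big(z(s)\big)+o(|1-s|)\,.
\]
\end{lemma}
{\it Proof}. An integration by parts and Frullani's formula give $2\psi(z)=\int_0^\infty|1-e^{-tz}|^2t^{-2}\,dt$, and the first sentence follows. Write $s=e^{-\epsilon\omega}$ with $|\omega|=1$, and let $\mu_\epsilon$ put mass $\nu_k/\epsilon$ at $\epsilon k$. Then
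\[
\Psi(s)/\epsilon=\int|1-e^{-t\omega}|^2\,\mu_\epsilon(dt)\,.
\]
By \eqref{reg}, $\mu_\epsilon[t,\infty)$ is at most $C/t$ and tends to $\kappa/t$ as $\epsilon\to0$. The integrands are equicontinuous and bounded by $\min(t^2,4)$, so the ranges $t<\delta$ and $t>1/\delta$ contribute $O(\delta)$, and the integral tends to $2\kappa\psi(\omega)$ uniformly in $\omega$. Finally, $z(s)=\epsilon\omega+O(\epsilon^3)$.\qed

The second lemma supplies an extremal function. The same function will serve for the upper and for the lower bound, which is why the constants agree. Its proof is deferred to the appendix.

\begin{lemma}\label{lphi}
For $\re z>0$ let $\varphi(z):=z\log(1+z^{-2})-2\arctan(1/z)$, so that $\varphi'(z)=\log(1+z^{-2})$. Then $\varphi$ extends continuously to $\re z\geq0$, and analytically to $|z|>1$, with $\varphi(z)=-1/z+O(|z|^{-3})$ at infinity. We have $\re\varphi(i\theta)=0$ for real $\theta$ with $|\theta|\geq1$. On the closed half-plane,
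\[
\re\varphi(z)\leq0\qquad\mbox{and}\qquad\re\varphi(z)\leq\psi(z)-\pi/2\,,
\]
with equality in the second relation when $|z|=1$.
\end{lemma}

We can now write down the estimator. Let $\hat P(s):=n^{-1}\sum_is^{R_i}$, and let $\pi\hat M$ be the median of the numbers $|R_{2i}-R_{2i-1}|$, $i\leq n/2$. With $\tau:=1-\eta/3$, put
\[
L:=\frac{\tau\log n}{\pi\hat M}\,,\qquad \hat s(z):=\Big(1-\frac1{\hat M}\Big)\frac{2-z}{2+z}\,,\qquad Q(z):=e^{\hat ML(\varphi(2/L)-\varphi(z/L))}\,.
\]
Let $\Gamma$ be the half-circle $|z|=L$, $\re z\geq0$, traversed from $iL$ to $-iL$, and define
\begin{equation}\label{est}
\hat m:=-\re\frac1{2\pi i}\int_\Gamma\log\hat P\big(\hat s(z)\big)\,Q(z)\,\frac{4\,dz}{z^2-4}\,.
\end{equation}
The logarithm is to be continuous along $\Gamma$ and real at $z=L$. If $\hat M\leq1$, if $L\geq1$, or if $\hat P\circ\hat s$ has a zero on $\Gamma$, we put $\hat m:=0$.

\medskip\noindent{\it Proof of Theorem \ref{upper}}. By Lemma \ref{lpsi}, the characteristic function of $(R_2-R_1)/M$ is $\exp(-m\Psi(e^{i\theta/M}))\to e^{-\pi|\theta|}$. This is a Cauchy law whose absolute value has median $\pi$, so $\hat M/M\to1$ in probability. Next put
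\[
X(s):=\frac{\hat P(s)}{P(s)}-1\,,\qquad\Xi:=\int_{|s|<1}|X(s)|^2e^{-m\Psi(s)}\,dA(s)\,,
\]
where $dA$ is area. By \eqref{noise}, $\ex\,\Xi\leq\pi/n$. We may therefore work on an event of probability tending to one on which $\hat M/M=1+o(1)$ and $\Xi\leq M/n$. Note that there $L\to0$ and $ML\asymp\log n\to\infty$.

Let $z\in\Gamma$. The disc of radius $1/\hat M$ about $\hat s(z)$ lies in the unit disc, and for $s$ in it we have $z(s)=z+o(L)$. Hence $m\Psi(s)=2\hat M\psi(z)+o(\log n)$ by Lemma \ref{lpsi}. Since $X$ is analytic, $|X(\hat s(z))|^2$ is at most the average of $|X|^2$ over this disc. As $\log M\ll\log n$, we get
\begin{equation}\label{X}
|X(\hat s(z))|\leq n^{-1/2+o(1)}e^{\hat M\psi(z)}\qquad\mbox{uniformly on }\Gamma\,.
\end{equation}
Now let
\[
T:=-\hat ML\,\varphi(2/L)=(1+o(1))\frac{\hat ML^2}2=(1+o(1))\,\frac{\tau^2(\log n)^2}{2\pi^2M}\,.
\]
By Lemma \ref{lphi}, $|Q(i\theta)|=e^{-T}$ for $|\theta|\geq L$, whereas on $\Gamma$
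\[
|Q(z)|=e^{-T}n^{\tau/2}e^{-\hat M\psi(z)}\qquad\mbox{and}\qquad\hat M\psi(z)\leq\frac{\pi\hat ML}{2}=\frac\tau2\log n\,.
\]
Together with \eqref{X}, this shows that $X\circ\hat s=o(1)$ and $(X\circ\hat s)\,Q=o(e^{-T})$ uniformly on $\Gamma$.

The function $\Lambda(z):=m(1-g(\hat s(z)))$ is analytic and bounded by $2m$ on the half-plane, and $\Lambda(2)Q(2)=m$. Cauchy's formula for the domain $\Omega:=\{\re z>0,\ |z|>L\}$ gives
\[
m=\frac1{2\pi i}\int_{\partial\Omega}\Lambda(z)Q(z)\,\frac{4\,dz}{z^2-4}\,.
\]
The part of $\partial\Omega$ on the imaginary axis contributes at most $2me^{-T}$, because $\int4\,d\theta/(4+\theta^2)=2\pi$. On $\Gamma$ we have $-\log\hat P\circ\hat s=\Lambda-\log(1+X\circ\hat s)$ with the principal branch, since both sides are continuous and are real at $z=L$. The real part of the integral over $\Gamma$ therefore differs from $\hat m$ by $o(e^{-T})$. Thus $|\hat m-m|\leq3me^{-T}$, and it remains to note that $\tau^2>1-\eta$.\qed

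\section{The Lea-Coulson Scenario and Its Neighbours}
To prove Theorem \ref{lower}, we shall add to $\nu$ a signed sequence $h$ which changes the total mass, but whose generating function is hardly visible near $s=1$. We must first know which perturbations are compatible with cell division. The proof of the following lemma is also in the appendix.

\begin{lemma}\label{ltree}
Let $(h_k)_{k\geq1}$ be real, with $|h_k|\leq\epsilon k^{-4}$ and $h_1=\sum_{k\geq2}h_k$. Then there is a real symmetric array $\Delta(i,j)$ such that \eqref{bal} holds with $(h,\Delta)$ in place of $(\nu,q)$, and $|\Delta(i,j)|\leq C\epsilon(i+j)^{-3}$ with an absolute constant $C$.
\end{lemma}

\noindent{\it Proof of Theorem \ref{lower}}. Constants may depend on $\nu$ and $\eta$. Put
\[
K:=\Big(1+\frac\eta4\Big)\Big(\frac12\log n+3\sqrt m\Big)\,,\qquad L:=\frac{2K}{\pi M}\,,\qquad\Theta:=1+ML^2\,.
\]
Then $1/M\ll L\ll1$, and both $ML^2$ and $\log m$ are $o(K)$. With $\zeta(s):=z(s)+1/M$, define
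\[
E(s):=\exp\big(ML\,\varphi(\zeta(s)/L)\big)\,,\qquad H(s):=\delta\,\Theta^{-5}(1-s)^8(1+bs)E(s)\,.
\]
Here $\delta>0$ is a small constant, and $b:=15/2-E'(0)/E(0)$ is chosen so that $H(0)+2H'(0)=0$. By Lemma \ref{lphi},
\begin{equation}\label{E}
|E(s)|\leq\min\big(1,e^{M\psi(\zeta(s))-K}\big)\quad(|s|\leq1)\,,\qquad E(0)=e^{-(1+o(1))ML^2/2}\,.
\end{equation}
Moreover, $E'/E=-\frac M4(2+z(s))^2\log(1+L^2/\zeta^2)$. This is $O(ML^2)$ at $s=0$, so that $b=O(\Theta)$, and it is $O(M\log M)$ on the closed disc, where $\re\zeta\geq1/M$. For large $m$ we therefore have
\begin{equation}\label{H}
|H(s)|\leq C\delta|1-s|^2\,,\qquad|H(s)|+|H'(s)|\leq m^2|E(s)|\qquad(|s|\leq1)\,.
\end{equation}

{\it The alternative model.} Let $|s_0|=1$ and $d:=\max(|1-s_0|,L)$. We claim that $E$ is analytic, and bounded by an absolute constant, on the disc of radius $cd^2/\Theta$ about $s_0$, for a small absolute constant $c$. If $d\leq4L$, the radius is at most $16c/M$, so $\re\zeta>0$ on this disc and $|E|\leq1$. If $d>4L$, then $|\zeta|\geq d/2>2L$ for $|s-s_0|\leq d/4$, and so $|\log E|\leq C\Theta/d$ there. The derivative of $\log E$ is then at most $C\Theta/d^2$ for $|s-s_0|\leq d/8$, and the claim follows from $|E(s_0)|\leq1$.

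On the same disc, $|H|\leq C\delta\Theta^{-4}d^8$. By Cauchy's estimates, $H$ and its first four derivatives are bounded by $C\delta$ on the unit circle. Since $H(1)=0$, we can write
\[
H(s)=\sum_{k\geq1}h_k(1-s^k)\,,\qquad|h_k|\leq C\delta k^{-4}\,,
\]
with real $h_k$, and the choice of $b$ means that $H(0)=\sum_kh_k=2h_1$. So Lemma \ref{ltree} applies. Put
\[
\tilde m:=m(1+H(0))\,,\qquad\tilde\nu:=\frac{\nu+h}{1+H(0)}\,,\qquad\tilde q:=\frac{q+\Delta}{1+H(0)}\,.
\]
If $\delta$ is small, then $|\tilde q/q-1|\leq\eta$, by our assumption on $q$. Hence $\tilde\nu$ is a binary law. These laws are uniformly regular, and $\tilde\kappa\tilde m=\kappa m$. Also, $\tilde m/m-1=\delta\Theta^{-5}E(0)$ and
\[
\frac{ML^2}2=\Big(1+\frac\eta4\Big)^2\frac{(\log n+6\sqrt m)^2}{2\pi^2M}\,.
\]
Since $(1+\eta/4)^2<1+\eta$, the asserted bound on $\tilde m/m-1$ follows from \eqref{E}.

{\it The generating functions are close.} The PGF of $\LD(\tilde m,\tilde\nu)$ is $\tilde P=Pe^{-mH}$. We claim that, uniformly for $|s|\leq1$,
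\begin{equation}\label{key}
e^{m|H(s)|-m\Psi(s)/2}\,|E(s)|\leq e^{-K+o(K)}\,.
\end{equation}
As $\nu_1=1/2$, we have $\Psi(s)\geq|1-s|^2/2$, and with Lemma \ref{lpsi} this gives
\begin{equation}\label{psilow}
\Psi(s)\geq c|1-s|\qquad(|s|\leq1)\,.
\end{equation}
For small $\delta$ it also gives $|H|\leq\Psi/4$, by \eqref{H}. So if $C_1$ is large and $|1-s|\geq C_1L$, the left side of \eqref{key} is at most $e^{-m\Psi/4}\leq e^{-K}$. If $|1-s|\leq C_1L$, then $m|H|=O(ML^2)=o(K)$, while $m\Psi(s)/2=M\psi(\zeta(s))+o(K)$ by Lemma \ref{lpsi}. In this case \eqref{key} follows from \eqref{E}.

Let $D:=\tilde P-P$. Then $|D|\leq m|H|e^{m|H|}|P|$ and $D'=mg'D-mH'\tilde P$. From \eqref{noise}, \eqref{H} and \eqref{key},
\begin{equation}\label{D}
|D(s)|\leq e^{-K+o(K)}P(|s|^2)^{1/2}\,,\qquad|D'(s)|\leq e^{-K+o(K)}(1+|g'(s)|)\,.
\end{equation}

{\it The distributions are close.} Our assumption on $q$ implies $\nu_k\geq ck^{-2}$. The familiar recursion $rp_r=m\sum_{k=1}^rk\nu_kp_{r-k}$ (see \cite{mss}) therefore gives
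\begin{equation}\label{pr}
p_r\geq c\,r^{-2}\,\pr(R<r)\qquad(r\geq1)\,.
\end{equation}
We shall also use that, for any regular law and $r\geq2$,
\begin{equation}\label{tail}
\pr(R\geq r)\leq\frac{\ex\min(R,r)}{r}\leq\frac mr\sum_k\nu_k\min(k,r)\leq\frac{Cm\log r}r\,.
\end{equation}
For $r>m^2$ it follows that $p_r\geq cr^{-2}$. Since $\sum k^2\nu_k^2<\infty$, Parseval's identity and the second bound in \eqref{D} yield
\[
\sum_{r>m^2}\frac{(\tilde p_r-p_r)^2}{p_r}\leq C\sum_rr^2(\tilde p_r-p_r)^2\leq e^{-2K+o(K)}\,.
\]
For $1\leq r\leq m^2$, consider the tilted law $p_je^{-aj}/P(e^{-a})$, $a>0$. Its mean is $\mu=m\sum k\nu_ke^{-ak}$, and its variance is $\varsigma^2=m\sum k^2\nu_ke^{-ak}\leq m/a^2$. As $a$ increases from $0$ to $\infty$, $\mu+2\varsigma$ decreases continuously from $\infty$ to $0$, so we may choose $a$ with $\mu+2\varsigma=r$. By Chebyshev's inequality, the tilted law gives mass at least $3/4$ to the interval $(r-4\varsigma,r)$. Hence
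\[
\pr(R<r)\geq\tfrac34\,e^{-4\sqrt m}\,e^{ar}P(e^{-a})\,.
\]
Cauchy's estimate on the circle $|s|=e^{-a/2}$, with the first bound in \eqref{D}, gives
\[
(\tilde p_r-p_r)^2\leq e^{-2K+o(K)}\,e^{ar}P(e^{-a})\,.
\]
By \eqref{pr}, $(\tilde p_r-p_r)^2/p_r\leq e^{-2K+4\sqrt m+o(K)}$, uniformly for $1\le r\leq m^2$. For $r=0$ the same follows from \eqref{D} at $s=0$. Altogether, for large $m$,
\[
\sum_{r\geq0}\frac{(\tilde p_r-p_r)^2}{p_r}\leq e^{-2K+4\sqrt m+o(K)}\leq\frac{e^{-2\sqrt m}}n\,.
\]
The chi-square distance between the $n$-fold products is thus at most $(1+e^{-2\sqrt m}/n)^n-1\to0$, and so their total variation distance tends to zero as well.\qed

\section{The Bellman-Harris Case}
We turn to Theorem \ref{iid}. The clone size law now depends in a non-linear way on a single life-time distribution, and we can no longer prescribe it. Instead we shall expand $(1-g)/\kappa$ at $s=1$, and show that $\kappa$ can be moved while any given number of coefficients stay fixed. Hats denote Laplace transforms in this section, and $*$ is convolution on $[0,\infty)$.

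It is convenient to prescribe the renewal density and to derive the life-time density from it. For a test function $\chi\in C_c^\infty(0,\infty)$, for the moment allowed to be complex, let $\|\chi\|:=\max_{i\leq4}\sup_te^{3t}|\chi^{(i)}(t)|$, and put
\[
\kappa:=1+\int\chi\,,\qquad U(t):=\kappa e^t+\chi(t)\,,\qquad\hat U(z)=\frac\kappa{z-1}+\hat\chi(z)\,.
\]
We always take $\|\chi\|$ smaller than a suitable absolute constant. Define $\gamma$ by
\[
\hat\gamma(z):=\frac{\hat U(z)}{1+2\hat U(z)}=\frac{\kappa+(z-1)\hat\chi(z)}{z-1+2\kappa+2(z-1)\hat\chi(z)}\,.
\]
For $\re z\geq-2$ we have $(z-1)\hat\chi(z)=O(\|\chi\|(1+|z|)^{-3})$. By Rouch\'e's theorem, $\hat\gamma$ has just one pole $-\lambda$ in this half-plane, with residue $\alpha$, where $\lambda$ and $\alpha$ are $1+O(\|\chi\|)$. After subtraction of $\alpha/(z+\lambda)+(\kappa-\alpha)/(z+3)$, what is left is $O(\|\chi\|(1+|z|)^{-2})$. Inverting, we find
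\[
\gamma(t)=\alpha e^{-\lambda t}+O(\|\chi\|e^{-2t})\,.
\]
Also, $\hat U(0)=-1$, $\hat\gamma(0)=1$ and $\hat\gamma(1)=1/2$. So for real $\chi$, $\gamma$ is a positive probability density close to $e^{-t}$, and binary fission with this life-time density has $\beta=1$.

In terms of $y_t:=1-F_t(1-x)$, the Bellman-Harris equation reads $y-x=\gamma*(2(y-x)+x-y^2)$. Since $U=\gamma+2\gamma*U$, this is the same as
\begin{equation}\label{y}
y=x+U*(x-y^2)\,,
\end{equation}
and \eqref{bh} becomes $1-g(1-x)=\int_0^\infty e^{-t}y_t\,dt$. The Taylor coefficients $a_j(t)$ of $y_t$ with respect to $x$ satisfy
\begin{equation}\label{aj}
a_1=1+U*1\,,\qquad a_j=-U*\sum_{0<i<j}a_ia_{j-i}\quad(j\geq2)\,.
\end{equation}
Let $\chi$ be supported in $[0,t_0]$. For $t\geq t_0$ we have $a_1(t)=\kappa e^t$, so $\kappa$ has its previous meaning. For such $t$ and $l\geq2$, the convolution of $U$ with $e^{lt}$ is $\hat U(l)e^{lt}$ plus a multiple of $e^t$. It follows by induction that
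\[
a_j(t)=\sum_{l=1}^ja_{jl}e^{lt}+r_j(t)\,,\qquad r_j(t)=0\mbox{ for }t\geq jt_0\,,
\]
and that, as formal power series,
\begin{equation}\label{formal}
\sum_ja_{jl}x^j=\Phi_l\Big(\sum_j\xi_jx^j\Big)^l\,.
\end{equation}
Here $\xi_j:=a_{j1}$, so that $\xi_1=\kappa$, and
\[
\Phi_1:=1\,,\qquad\Phi_l:=-\hat U(l)\sum_{0<i<l}\Phi_i\Phi_{l-i}\quad(l\geq2)\,.
\]
We define $b_j$ by the Laurent expansion $\hat a_j(z)=\xi_j/(z-1)+b_j+O(z-1)$, that is,
\begin{equation}\label{bj}
b_j=\hat r_j(1)+\sum_{l=2}^j\frac{a_{jl}}{1-l}\,.
\end{equation}
Both $\xi_j$ and $b_j$ are polynomials in $\chi$. Since $|\hat U(l)|\leq2$ for $l\geq2$, the series $\Phi(w):=\sum_l\Phi_lw^l$ converges for $|w|<1/8$. It satisfies
\begin{equation}\label{Phi}
\Phi(w)=w-\int_0^\infty U(r)\Phi(we^{-r})^2\,dr\,,
\end{equation}
and for $\chi=0$ it equals $w/(1+w)$.

\begin{lemma}\label{lsector}
For small $\|\chi\|$, $\Phi$ extends analytically to the sector $|\arg w|\leq3\pi/4$ and satisfies $|\Phi|\leq3$ there. On every finite-dimensional space of test functions it depends analytically on $\chi$, and so does
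\[
B:=\int_0^\infty\big(\Phi(w)-w\,1_{\{w<1\}}\big)\,\frac{dw}{w^2}\,.
\]
\end{lemma}
{\it Proof}. Along each ray, \eqref{Phi} is a Volterra equation. Its solution can be continued by iteration as long as it stays bounded, and it depends analytically on the ray and on $\chi$. Put $F:=1-\Phi$ and fix a large $w_1$. By Gronwall's inequality, if $\|\chi\|$ is small, $F$ is uniformly close to $1/(1+w)$ on the part $|w|\leq w_1$ of the sector. In particular $|F|\leq2$ there, and $|F|\leq1/8$ for $10\leq|w|\leq w_1$. Comparison of coefficients and analytic continuation show that
\[
F(w)=\int_0^\infty F(we^{-r})^2\gamma(r)\,dr\,.
\]
If $|F|$ first reached the value $1/4$ at a point $w$ of some ray with $|w|>w_1$, we would have $|F(w)|\leq\frac1{16}\int_0^\infty|\gamma|+4\int_{\log(w_1/10)}^\infty|\gamma|<\frac14$, a contradiction. The resulting uniform bound also gives the analyticity of $B$.\qed

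\begin{lemma}\label{lexp}
Let $\chi$ be real and small, let $k\geq1$, and put $\xi:=\sum_{j\leq k}\xi_jx^j$. As $x\to0$ with $|1-x|\leq1$,
\[
1-g(1-x)=-\xi\log\xi+B\xi+\sum_{j\leq k}b_jx^j+O\big(|x|^{(k+1)/13}\big)\,.
\]
\end{lemma}
{\it Proof}. For small $x$, $\xi$ lies in the sector of Lemma \ref{lsector}. Put
\[
\tilde y_t:=\Phi(\xi e^t)+\sum_{j\leq k}x^jr_j(t)\,,\qquad\epsilon_t:=\tilde y_t-x-U*(x-\tilde y^2)(t)\,.
\]
By \eqref{formal}, $\tilde y_t$ and $y_t$ have the same Taylor coefficients up to order $k$. Hence $\epsilon_t=O(|x|^{k+1})$ uniformly for $t\leq(k+1)t_0$. For $t\geq(k+1)t_0$, \eqref{Phi} gives
\[
\epsilon_t=(\xi-\kappa x)e^t+\int_{-\infty}^{kt_0}U(t-r)\big(\tilde y_r^2\,1_{\{r\geq0\}}-\Phi(\xi e^r)^2\big)\,dr\,,
\]
and since $U(t-r)=\kappa e^{t-r}$ in this integral, $e^{-t}\epsilon_t$ is constant. So $|\epsilon_t|\leq C|x|^{k+1}e^t$ for all $t$.

By \eqref{y}, $y-\tilde y=-\epsilon-U*(y^2-\tilde y^2)$. As $|y|\leq2$, $|\tilde y|\leq4$ and $|U(t)|\leq2e^t$, Gronwall's inequality gives
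\[
e^{-t}|y_t-\tilde y_t|\leq\min\big(C|x|^{k+1}e^{12t},\,6e^{-t}\big)\,,
\]
and the integral of this is $O(|x|^{(k+1)/13})$. Finally, on turning the ray of integration to the real axis,
\[
\int_0^\infty e^{-t}\Phi(\xi e^t)\,dt=\xi\int_\xi^{\infty}\Phi(w)\frac{dw}{w^2}=-\xi\log\xi+B\xi+\sum_{l\geq2}\frac{\Phi_l\xi^l}{1-l}\,.
\]
The lemma now follows from \eqref{formal} and \eqref{bj}.\qed

It would be natural to apply the implicit function theorem at $\chi=0$, but the exponential distribution turns out to be a degenerate point. We have to step aside a little.

\begin{lemma}\label{lrank}
For each $k\geq2$ there are real test functions $\chi_0$ of arbitrarily small norm at which the differentials of the $2k+1$ functionals
\[
\kappa\,,\quad\xi_2,\dots,\xi_k\,,\quad b_1,\dots,b_k\,,\quad B
\]
are linearly independent.
\end{lemma}
{\it Proof}. The functions $e^{-lt}$, $l\in\mathbb Z$, are linearly independent. We can therefore fix a finite-dimensional space $V$ of real test functions with integral zero, on which the values $\hat\chi(l)$, $0<|l|\leq k$, can be prescribed at will. Let $[0,t_0]$ contain their supports. We take $\chi_0\in V$, so that $\kappa=1$.

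Fix $\sigma\in C_c^\infty(0,1)$, non-negative and not zero. For $u\geq kt_0$, let $\partial_u$ denote differentiation with respect to $\chi$ in the direction $\sigma'(\cdot-u)$. Since $\partial_u\kappa=0$ while $d\kappa\neq0$, it suffices to show that $\partial_u\xi_j$ $(2\leq j\leq k)$, $\partial_ub_j$ $(1\leq j\leq k)$ and $\partial_uB$ are linearly independent as functions of $u$.

Differentiating \eqref{aj}, we get $\partial_ua_1=\sigma(\cdot-u)$ and
\[
\partial_ua_j=-\sigma'(\cdot-u)*\sum_{0<i<j}a_ia_{j-i}-2U*\sum_{0<i<j}a_i\,\partial_ua_{j-i}\,.
\]
These functions vanish on $[0,u]$. At time $u+t$, the first term on the right does not depend on $u$, and $a_i(u+t)=\sum_{l\leq i}a_{il}e^{lu}e^{lt}$ with $a_{ii}=\Phi_i$. By induction,
\[
\partial_ua_j(u+t)=\sum_{i=0}^{j-1}e^{iu}v_{ji}(t)\,,
\]
where the $v_{ji}$ do not depend on $u$ and are, for large $t$, linear combinations of $e^t,\dots,e^{jt}$. The leading coefficients $v_i:=v_{i+1,i}$ satisfy
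\[
v_0=\sigma\,,\qquad\hat v_i(z)=-2\hat U(z)\sum_{l=1}^i\Phi_l\,\hat v_{i-l}(z-l)\,.
\]
Let $d_i$ be the residue of $\hat v_i$ at $z=1$. Expanding $\partial_u\hat a_j(z)=\sum_ie^{(i-z)u}\hat v_{ji}(z)$ at $z=1$, we see that all $\partial_u\xi_j$ and $\partial_ub_j$ belong to
\[
\cE:=\mathrm{span}\{e^{iu},\,ue^{iu}:-1\leq i\leq k-2\}\,.
\]
Moreover $\partial_ub_1=\hat\sigma(1)e^{-u}$, and for $j\geq2$, as $u\to\infty$,
\[
\partial_u\xi_j=(d_{j-1}+o(1))\,e^{(j-2)u}\,,\qquad\partial_ub_j=-(d_{j-1}+o(1))\,ue^{(j-2)u}\,.
\]
If $d_1,\dots,d_{k-1}$ are non-zero, these $2k-1$ functions have different orders of growth and so are independent. Unwinding the recursion, we find
\[
d_i=\hat\sigma(1-i)\sum_{p\geq1}\ \sum_{l_1+\dots+l_p=i}(-2)^p\,\Phi_{l_1}\cdots\Phi_{l_p}\prod_{j=1}^{p-1}\hat U(1-l_1-\dots-l_j)\,,
\]
where all $l_j\geq1$. This is a polynomial in the values $\hat U(l)$ for $2-i\leq l\leq-1$ and $2\leq l\leq i$. It is not the zero polynomial, since on setting $\hat U(2)=\dots=\hat U(i)=0$ only the term with $p=i$ survives. Hence $d_1\cdots d_{k-1}\neq0$ for almost every $\chi_0\in V$.

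It remains to show that $\partial_uB\notin\cE$ when $\chi_0\in V$ is small. Non-membership is expressed by a non-zero determinant involving finitely many values of $u$, so by continuity we need only consider $\chi_0=0$. There $\Phi(w)=w/(1+w)$, and \eqref{Phi} gives
\[
\partial_u\Phi(w)+2wI(w)=S(w)\,,\qquad I(w):=\int_0^w\frac{\partial_u\Phi(v)}{v(1+v)}\,dv\,,
\]
where
\[
S(w):=-\int\sigma'(r-u)\Phi(we^{-r})^2\,dr\,.
\]
Clearly $|S(w)|\leq C\Phi(we^{-u})^2$, and an integration by parts shows that $S<0$. The solution is $I(w)=(1+w)^{-2}\int_0^wS(v)(1+v)v^{-1}\,dv$. By Fubini's theorem,
\[
\partial_uB=\int_0^\infty\partial_u\Phi(w)\,\frac{dw}{w^2}=\int_0^\infty S(v)\Pi(v)\,\frac{dv}{v^2}\,,
\]
where
\[
\Pi(v):=1-2v(1+v)\int_v^\infty\frac{dw}{w(1+w)^2}=v(1+v)\int_v^\infty\frac{dw}{w^2(1+w)^2}\,.
\]
We see that $0<\Pi<1$ and $\Pi(\infty)=0$. Therefore
\[
0<-\partial_uB\leq Ce^{-u}\int_0^\infty\frac{\Pi(we^u)}{(1+w)^2}\,dw=o(e^{-u})\,.
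\]
But no non-zero element of $\cE$ is $o(e^{-u})$.\qed

\noindent{\it Proof of Theorem \ref{iid}}. Put $a:=2A+3$, choose $k\geq13a$, and take $\chi_0$ from Lemma \ref{lrank}. On a suitable finite-dimensional space containing $\chi_0$, the $2k+1$ functionals of that lemma define a submersion at $\chi_0$. Hence there is a real $\chi_1$ close to $\chi_0$ for which $\kappa_1\neq\kappa_0$, whereas $\xi_j/\kappa$ and $b_j/\kappa$ $(j\leq k)$ and $B-\log\kappa$ have the same values as at $\chi_0$. The expansion in Lemma \ref{lexp}, divided by $\kappa$, depends only on these quantities. So
\[
\frac{1-g_0(s)}{\kappa_0}-\frac{1-g_1(s)}{\kappa_1}=O(|1-s|^a)\qquad(|s|\leq1)\,.
\]
Both laws are regular and have $\nu_1=1-\hat\gamma(1)=1/2$, so \eqref{psilow} holds for both. Let $P_i$ be the PGF of $\LD(M/\kappa_i,\nu^i)$. On the unit circle $|P_i(s)|\leq e^{-cM|1-s|}$ by \eqref{noise}, and thus
\[
|P_0(s)-P_1(s)|\leq CM|1-s|^ae^{-cM|1-s|}\leq CM^{1-a}\,.
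\]
The individual probabilities then differ by at most $CM^{1-a}$. We use this for $r<M^{A+2}$, and \eqref{tail} for the rest. The total variation distance is at most $CM^{A+3-a}+CM^{-A-1}\log M=O(M^{-A})$.\qed

\section{Discussion}
The mutation rate can be separated from the proliferation model, and this does not require a single culture without mutants: $\exp(m^{1/2+\epsilon})$ cultures are enough, where the $p_0$-method needs $e^m$. Theorem \ref{upper} uses nothing about the cells except \eqref{basic} and \eqref{reg}. If clones can die out, it applies as it stands to the mutations which have living descendants.

For the laboratory, the lower bounds are the more important half. If we take the exponent at face value, with $\kappa=1$ and $m=100$, it reaches the value 1 only at about $n=10^{19}$. The results are asymptotic, and the figure is no more than an illustration. Still, Theorems \ref{lower} and \ref{iid} confirm the view of \cite{a} that the factor $\kappa$ belongs to the experiment. When $m$ is large, no refinement of the statistical method will remove it with a realistic number of cultures. One has to learn something about the pedigree by other means, or else grow smaller cultures.

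Three things have not been settled here. For binary fission with independent, identically distributed life-times, we have placed the necessary number of cultures above every power of $m$ and below $\exp(m^{1/2+\epsilon})$, but we do not know where in this range it lies. Exactly synchronous growth does not satisfy \eqref{reg}, and is not covered by our theorems. Nor is a mutation that changes the growth rate, since it changes the tail exponent of $\nu$. We expect that the method will carry over to that case, with a different power of $m$.

\section{Appendix}
{\it Proof of Lemma \ref{lphi}}. The derivative $\log(1+z^{-2})$ is analytic off the segment $[-i,i]$, and on the closed right half-plane it has only logarithmic singularities, at $0$ and $\pm i$. This gives the two extensions and the expansion at infinity. On the imaginary axis, $\partial_\theta\re\varphi(i\theta)=-\mathrm{Im}\log(1+z^{-2})$ equals $\pi\,\mathrm{sgn}\,\theta$ for $0<|\theta|<1$, and $0$ for $|\theta|>1$. Hence $\re\varphi(i\theta)=-\pi\max(1-|\theta|,0)$, and $\re\varphi\leq0$ by the maximum principle.

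Now let $J:=\psi-\pi/2-\re\varphi$ and $z=a+i\theta$ with $a>0$. Differentiation gives
\[
\partial_aJ-i\,\partial_\theta J=\log\frac{2a}{z+1/z}\,.
\]
On $|z|=1$ the right side vanishes. Since $\psi(1)=\log2$ and $\varphi(1)=\log2-\pi/2$, we have $J=0$ on the whole half-circle. Next, $\partial_\theta J=\arg(z+1/z)$ has the sign of $\theta(|z|^2-1)$. So on a vertical line with $a\leq1$, $J$ is smallest where the line meets the half-circle. On a line with $a>1$ it is smallest at $\theta=0$, and there $J>0$, because $J(1)=0$ and $\partial_aJ=\log(2a^2/(a^2+1))>0$. Thus $J\geq0$.\qed

\noindent{\it Proof of Lemma \ref{ltree}}. Define $B_1:=B_2:=0$ and, for $l\geq2$,
\[
B_{l+1}-2B_l+B_{l-1}=r_l:=6h_l-3(l-1)(h_{l-1}-h_l)\,.
\]
Then $r_l=O(\epsilon l^{-3})$, and summation by parts gives $\sum_{l\geq2}r_l=6\sum_{l\geq2}h_l-3\sum_{l\geq1}h_l=0$. Hence $B_{l+1}-B_l=-\sum_{j>l}r_j=O(\epsilon l^{-2})$ and $B_l=O(\epsilon)$. Put $b_1:=b_2:=0$ and $b_l:=B_l/(l(l-1)(l-2))$ for $l\geq3$, and let $a_l:=h_l/2-lb_l$. For $i+j=l$ define
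\[
\Delta(i,j):=(a_{l-1}-a_l)+ij\,(b_{l-1}-2b_l+b_{l+1})\,.
\]
The first bracket is $O(\epsilon l^{-3})$ and the second is $O(\epsilon l^{-5})$, which gives the bound on $\Delta$. By telescoping, $2\sum_j\Delta(k,j)=2(a_k+kb_k)=h_k$. Finally, since $\sum_{i+j=l}ij=(l^3-l)/6$, collecting terms gives
\[
\sum_{i+j=l}\Delta(i,j)=\frac{(l-1)(h_{l-1}-h_l)}2+\frac{B_{l+1}-2B_l+B_{l-1}}6=h_l\,.
\]
\qed

\noindent{\it Every binary law comes from pedigrees.} We use Markov branching trees in the sense of \cite{al2}. A cell with label $k\geq2$ divides, independently of the others, into cells with labels $i$ and $k-i$ with probability $q(i,k-i)/\nu_k$. A cell with label 1 does not divide, so the label of a cell is its size. Fix $K$, and for each $k\leq K$ start with $\lfloor2J\sum_{j>K-k}q(k,j)\rfloor$ founders of label $k$. By \eqref{bal} and downward induction, the expected number of cells with label $k\leq K$ is $J\nu_k+O(1)$. By the law of large numbers, the actual number is $J\nu_k+o(J)$ as $J\to\infty$. There are at most $2J\sum_{l>K}\nu_l$ founders, and we can join them into one binary tree by adding fewer than that many ancestors. If now $K\to\infty$ sufficiently slowly with $J$, the fraction of cells of size $k$ tends to $\nu_k$ in probability. The number of leaves is $J/2+o(J)$, and it can be made equal to a prescribed $N$ by taking $J$ slightly smaller than $2N$ and adding $o(N)$ founders of label 1.\hfill$\Box$

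\end{document}
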